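# Exact energy bounds and an $N^{7/5}$ law for quantum droplets in a quasi-1D dipolar Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the full $N$-body Hamiltonian of one-dimensional bosons with contact repulsion and dipolar attraction. We bound its ground-state energy from both sides by the Lieb-Liniger density functional, for every atom number, interaction range and coupling. For net repulsion, this places the bulk binding energy in an explicit interval and proves that a strongly correlated self-bound liquid exists. At the droplet-soliton transition the bounds are asymptotically exact without any scaling of the interaction. There the energy is proportional to $-N^{7/5}(\ln N)^{-1/5}$, with an explicit constant. Throughout the transition window, the density of every low-energy state converges to an elementary profile that interpolates between a flat top and a single peak.

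---

Quantum fluctuations can hold a Bose gas together when its mean-field forces nearly cancel [1,2]. Ołdziejewski, Górecki, Pawłowski and Rzążewski [3] found that one-dimensional dipolar bosons also bind far from weak coupling. They diagonalized the Hamiltonian for up to five atoms. For larger systems they proposed the Lieb-Liniger Gross-Pitaevskii equation (LLGPE), which combines the local energy of the contact gas [4] with a classical dipolar term. It gives flat-top droplets for net repulsion and solitons for net attraction. Later studies used the full Lieb-Liniger equation of state [5], a variational Bethe ansatz [6], and first-order correlation corrections [7]. None of these approximations comes with a two-sided error estimate.

The closest rigorous results concern other limits. The Lebowitz-Penrose theorem and its quantum version [8] justify a classical treatment of the attraction when its range tends to infinity. The Lieb-Liniger functional has been derived for trapped repulsive gases [9], and the dilute repulsive gas is understood beyond leading order [10]. The box estimates in Refs. [9,10] are too coarse at high density to resolve the correlation energy that binds the droplet.

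In this Letter we control the functional at finite range, and we use it to solve the droplet-soliton transition of the many-body problem at large $N$. To our knowledge, the resulting critical law is new even at the level of the LLGPE. All proofs are in the Supplemental Material.

We set $\hbar=m=1$ and consider the Hamiltonian of Ref. [3] on the whole line,

$$
H_N=-\frac12\sum_j\partial_j^2+\sum_{i<j}\big[g\,\delta(x_i-x_j)-\lambda\,v_\sigma(x_i-x_j)\big].
\tag{1}
$$

Here $0<g\le\infty$, $\lambda>0$ and $v_\sigma(x)=v(x/\sigma)/\sigma$. The dipolar kernel, usually written with an error function, is

$$
v(x)=\frac12\int_0^\infty q^2e^{-q^2/2-q|x|}\,dq,\qquad \int v=1,\qquad v_0:=v(0)=\frac{\sqrt{2\pi}}4 .
$$

Our $\lambda$ and $f=\lambda/g$ are the $g_{\rm dd}$ and $f_{\rm dd}$ of Ref. [3]. We write $E_N$ for the bottom of the bosonic spectrum.

The energy per length of the contact gas is $\epsilon(n)=\frac12n^3e(g/n)$. It is convex and increasing in $n$. The Lieb-Liniger function $e$ is increasing, with $e(\gamma)\le\gamma$ and $e(\infty)=\pi^2/3$. At weak coupling, $e(\gamma)=\gamma-\frac4{3\pi}\gamma^{3/2}+o(\gamma^{3/2})$ [4,11]. Hence, for finite $g$ and a universal constant $K$,

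$$
0\le\epsilon_c(n):=\tfrac g2n^2-\epsilon(n)\le K(gn)^{3/2},\qquad 
\epsilon_c(n)\sim\tfrac{2}{3\pi}(gn)^{3/2}\quad(n\to\infty).
\tag{2}
$$

Call a density admissible if it is bounded, $\rho\ge0$ and $\int\rho\le N$. Define

$$
\mathcal F_s[\rho]=\int\Big[\epsilon(\rho)-\frac\lambda2\rho^2\Big]+\frac{s\lambda}2D[\rho],\qquad 
D[\rho]=\frac12\iint v_\sigma(x-y)\,[\rho(x)-\rho(y)]^2,
\tag{3}
$$

and let $\mathcal E_N(s)$ be the infimum of $\mathcal F_s$ over admissible densities. For $s=1$ this is the LLGPE functional, with the exact $e(\gamma)$ and without the kinetic energy of the envelope. The parameter $s$ changes only the cost of density gradients.

**Theorem 1.** *For all $N,g,\lambda,\sigma$ and $0<\eta\le1$,*

$$
E_N\ge\mathcal E_N(1-\eta)-N\Big[\frac{\lambda}{\sigma\sqrt{8\eta}}+\frac{\pi^2}{8\sigma^2\eta}\Big].
\tag{4}
$$

*For every admissible $\rho$, every $\eta>0$ and $0<t\le\frac12$,*

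$$
E_N\le\mathcal F_{1+\eta}[\rho]+t\,S[\rho]+N\Big[\frac{\lambda v_0}{2\sigma}+\frac{\lambda}{\sigma\sqrt\eta}+\frac{\pi^2}{4t\sigma^2\eta}\Big],
\tag{5}
$$

*where $S[\rho]=\min\{6\int\epsilon(\rho),\,K\int(g\rho)^{3/2}\}$.*

Neither bound assumes a slowly varying density or a condensate. We first apply the method to the droplet side, $f<1$. The functional predicts the binding energy per atom

$$
b_{\rm LL}=\sup_{n>0}\Big[\frac{\lambda n}2-\frac{\epsilon(n)}n\Big].
$$

**Theorem 2.** *Let $f<1$, including the case $g=\infty$. The limit $b=-\lim E_N/N$ exists, and*

$$
b_{\rm LL}-\frac{\sqrt{2\pi}}8\,\frac\lambda\sigma\;\le\; b\;\le\; b_{\rm LL}+\frac{\pi^2}{8\sigma^2}.
\tag{6}
$$

Thus the system is a self-bound liquid whenever the left side is positive. In the Tonks-Girardeau limit, $b_{\rm LL}=3\lambda^2/8\pi^2$, and the condition reads $\lambda\sigma>\pi^2\sqrt{2\pi}/3\approx8.25$. It holds for the value $\lambda\sigma=9$ used in Fig. 4 of Ref. [3]. The proof also controls the deviation of the local density from its saturation value; see Eq. (S9).

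For the droplet parameters in Fig. 1 of Ref. [3] ($f=0.9$, $\lambda=135$, $\sigma=0.2$), Eq. (6) gives $-212\le b-b_{\rm LL}\le31$. For scale, the three-term weak-coupling series for $e$ [11] gives $b_{\rm LL}\approx4.3\times10^3$. The rational interpolation of $e$ used in Ref. [3] gives $1.6\times10^3$.

We now fix $g<\infty$ and $\sigma$. As $f\uparrow1$, Eqs. (2) and (6) give $b\sim2g^2/[9\pi^2(1-f)]$. For fixed $f>1$, Theorem 1 gives the mean-field behavior $E_N=-c_fN^2+O(N^{3/2})$ with $c_f>0$. The transition is therefore exactly at $f=1$.

At this point the bulk mean-field terms cancel. A cloud of size $R$ gains a correlation energy of order $(gN)^{3/2}R^{-1/2}$. It pays a gradient energy of order $gN^2\sigma^2R^{-3}\ln(R/\sigma)$, where the logarithm comes from the $|x|^{-3}$ tail. Balancing the two suggests the scales

$$
R=\Big(\frac{3\pi\sigma^2\ln N}{10}\Big)^{2/5}\Big(\frac Ng\Big)^{1/5},\qquad 
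U=\frac{2(gN)^{3/2}}{3\pi\sqrt R},\qquad 
\tau_N=\frac{5(1-f)R^2}{\sigma^2\ln N}.
\tag{7}
$$

In these units the limiting functional is

$$
\mathcal G_\tau[p]=\int\Big[\frac12p'^2+\frac\tau2p^2-p^{3/2}\Big],\qquad p\ge0,\quad\int p\le1 .
$$

Its minimizer is unique up to translation. It vanishes for $|x|>X$, and inside it is

$$
p_\tau(x)=\frac1{\tau^2}\Big[1-\frac{\cosh(\sqrt\tau\,x/2)}{\cosh(\sqrt\tau\,X/2)}\Big]^2,
\tag{8}
$$

with $X$ fixed by $\int p_\tau=1$. For $\tau<0$ the hyperbolic cosines become cosines, and $\sqrt{|\tau|}\,X<\pi$. At $\tau=0$ one has $p_0=(X^2-x^2)^2/64$ and $X=60^{1/5}$. Put $G(\tau)=\mathcal G_\tau[p_\tau]$.

**Theorem 3.** *Fix $g<\infty$ and $\sigma$. Let $N\to\infty$, with $f$ chosen so that $\tau_N\to\tau\in\mathbb R$.*

*(i) The energy satisfies $E_N/U\to G(\tau)$ and $E_N=\mathcal E_N(1)+O(N^{19/15})$. In particular, at $f=1$,*

$$
\boxed{\;E_N\sim-\frac5{84\pi}\Big(\frac{12000}\pi\Big)^{1/5}\,\frac{g^{8/5}}{\sigma^{2/5}}\,\frac{N^{7/5}}{(\ln N)^{1/5}}\;}
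\tag{9}
$$

*(ii) Draw the positions from any normalized states with $\langle H_N\rangle=E_N+o(U)$. Then, in probability,*

$$
\inf_{x_c}\,\sup_x\Big|\frac1N\#\{j:x_j\le x_c+Rx\}-\int_{-\infty}^xp_\tau\Big|\to0 .
$$

Part (ii) says that a single measurement of the positions shows one drop of shape (8), at a random location. For large positive $\tau$ the drop has a flat top of height $\tau^{-2}$. For large negative $\tau$ it approaches a single $\cos^2$ peak. The crossover takes place in the window $|1-f|\sim N^{-2/5}(\ln N)^{1/5}$. The kinetic energy of the envelope is only $O(N/R^2)$ on this profile, so including it would not change $G(\tau)$.

Equation (9) corrects the picture at $f=1$ in Ref. [3], where the chemical potential was found to saturate. The interpolation used there lacks the $\gamma^{3/2}$ term and bounds the binding energy per atom by $3g^2/2\pi^2$. The true binding energy per atom diverges. The exponent $7/5$ coincides with Dyson's for the charged Bose gas [12], although the competing energies are different.

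In conclusion, the exact energy of the model (1) is $O(N)$ for $f<1$, of order $N^{7/5}(\ln N)^{-1/5}$ at $f=1$, and of order $N^2$ for $f>1$. We have not located the onset of binding at weak attraction, where the left side of Eq. (6) is negative. The theorems also concern the one-dimensional Hamiltonian only. In a real waveguide, transverse modes must be included once the local interaction energy reaches the confinement energy.

---

# Supplemental Material

## A. Properties of the dipolar kernel

By scaling we take $\sigma=1$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ product and norm, and $\chi_\ell=\ell^{-1}\mathbf 1_{[-\ell/2,\ell/2]}$. The contact part of Eq. (1), including the kinetic energy, is $H_{\rm LL}$.

The Fourier transform of $v$ satisfies $\hat v\ge0$, and

$$
d(k):=1-\hat v(k)=\int_0^\infty\frac{k^2}{q^2+k^2}\,qe^{-q^2/2}dq,\qquad 
D[\rho]=\|\rho\|^2-\langle\rho,v*\rho\rangle=\int d\,|\hat\rho|^2\frac{dk}{2\pi}.
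$$

For $k>0$, the function $d$ increases and $d/k^2$ decreases. As $k\to0$, $d(k)=k^2[\ln(1/|k|)+O(1)]$.

The weight $qe^{-q^2/2}dq$ is a probability measure with second moment 2. Since $q^2$ increases and $k^2/(q^2+k^2)$ decreases in $q$, Chebyshev's integral inequality gives

$$
k^2\hat v(k)\le2d(k).
\tag{S1}
$$

Two integrations by parts give Pólya's representation as a mixture of triangles,

$$
v=\int_0^\infty\chi_\ell*\chi_\ell\,d\nu(\ell),\qquad d\nu=\ell^2v''(\ell)\,d\ell .
\tag{S2}
$$

Here $\nu$ is a probability measure, and $\int\ell^{-2}d\nu=-v'(0^+)=1$. The kernel $\frac Q2e^{-Q|x|}$ has the same representation with a probability measure $\nu_Q$. For it, $\int\ell^{-1}d\nu_Q=Q/2$ and $\int\ell^{-2}d\nu_Q=Q^2/2$.

We also use two standard facts. The bosonic ground-state energy equals the ground-state energy without symmetry constraint. Moving clusters apart gives $E_{N+M}\le E_N+E_M$, so $E_N$ is nonincreasing and $E_N/N$ has a limit.

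## B. Lieb-Liniger energy in a finite box

Let $E^{\rm per}(M,L)$ and $E^{\rm Neu}(n,\ell)$ be the ground-state energies of $H_{\rm LL}$ on a ring and in a Neumann box.

**Lemma 1.** *For all $g$, all $M,n\ge1$ and all lengths,*

$$
L\epsilon(M/L)-\frac{\pi^2M}{2L^2}\le E^{\rm per}(M,L)\le L\epsilon(M/L),
\tag{S3}
$$

$$
E^{\rm Neu}(n,\ell)\ge\tfrac12E^{\rm per}(2n-1,2\ell).
\tag{S4}
$$

For $g=\infty$ these follow from the free-fermion energies, so let $g<\infty$. Put $\theta(k)=2\arctan(k/g)$.

We use the following facts [4,13]. First, $E^{\rm per}=\frac12\sum k_j^2$, where the roots $k_1<\dots<k_M$ are symmetric about zero and solve

$$
Z(k_j)=2\pi\Big(j-\frac{M+1}2\Big),\qquad Z(k)=Lk+\sum_i\theta(k-k_i).
$$

Second, $E^{\rm per}/L\to\epsilon(n)=\frac12\int k^2r_0$ in the thermodynamic limit. The root density $r_0\ge0$ has mass $n$. It is supported on an interval $F=[-k_F,k_F]$, where it solves $2\pi r_0=1+\theta'*r_0$.

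### Upper bound on the ring

The function $\vartheta=\pi-\theta$ is convex for $k>0$. Summing the Bethe equations over $j>m$ gives

$$
L\sum_{j>m}k_j=\sum_{i\le m<j}\vartheta(k_j-k_i).
$$

Take the roots for $PM$ atoms on a ring of length $PL$, and let $\bar k_j$ be the mean of the $j$th block of $P$ consecutive roots. By Jensen's inequality, the $\bar k_j$ satisfy the same relation with $\ge$.

Put $\xi_j=k_j-\bar k_j$ and $A_m=\sum_{j>m}\xi_j$, so that $A_0=A_M=0$. Suppose that $A$ has a positive maximum at $m$. By convexity,

$$
LA_m\le-\sum_{i\le m<j}\theta'(k_j-k_i)\,(\xi_j-\xi_i).
$$

The partial sums of $\xi$ from $m+1$ upward equal $A_m-A_j\ge0$. Those from $m$ downward equal $A_{i-1}-A_m\le0$. The positive weights $\theta'(k_j-k_i)$ decrease as either index moves away from $m$. Abel summation then shows that the right side is nonpositive, a contradiction.

Hence all $A_m\le0$, and $\sum k_j\xi_j=\sum_m(k_{m+1}-k_m)A_m\le0$. By the Cauchy-Schwarz inequality,

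$$
\sum k_j^2\le\sum\bar k_j^2\le\frac2P\,E^{\rm per}(PM,PL).
$$

Letting $P\to\infty$ proves the upper bound in (S3).

### Lower bound on the ring

We first recall the variational property of $r_0$, due to Yang and Yang [13]:

$$
r\ge0,\quad\int r=n,\quad2\pi r\le1+\theta'*r\quad\Longrightarrow\quad\frac12\int k^2r\ge\epsilon(n).
\tag{S5}
$$

To check it, define the dressed energy by $\omega=k^2/2-\mu+\frac1{2\pi}\theta'*(\omega\mathbf 1_F)$, with $\mu$ chosen so that $\omega(\pm k_F)=0$. Then

$$
\omega'(k)=k+\frac1{2\pi}\int_0^{k_F}[\theta'(k-k')-\theta'(k+k')]\,\omega'(k')\,dk'.
$$

For $k>0$ the kernel is positive and its integral is below one, so $\omega'>0$. Thus $\omega\le0$ on $F$ and $\omega\ge0$ outside. It follows that

$$
\int\Big(\frac{k^2}2-\mu\Big)r\ge\int_F\omega\Big(r-\frac{\theta'*r}{2\pi}\Big)\ge\frac1{2\pi}\int_F\omega ,
$$

with equality for $r_0$. This proves (S5).

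We now smooth the finite set of roots into a density allowed in (S5). Use Bohman's kernel

$$
\varphi(k)=\frac1{\pi L}\Big[\int_{-L/2}^{L/2}\cos(\pi x/L)\,e^{ikx}dx\Big]^2 .
$$

It is an even probability density with variance $\pi^2/L^2$. It is entire, and it and its derivatives are bounded by $Ce^{L|{\rm Im}\,k|}/(1+|k|^4)$. In the upper half-plane,

$$
e^{iZ(k)}=e^{iLk}\prod_j\frac{g+i(k-k_j)}{g-i(k-k_j)}
$$

is analytic and has modulus at most $e^{-L\,{\rm Im}\,k}$. Closing the contour there gives, for real $k_0$ and every integer $m\ge1$,

$$
\int\varphi(k_0-k)\,Z'e^{imZ}dk=\frac1{im}\int\varphi'(k_0-k)\,e^{imZ}dk=0 .
$$

Negative $m$ follow by conjugation.

Apply Poisson summation in the variable $Z$, which is legitimate because $Z'\ge L$ and $Z''$ is bounded. Only the term $m=0$ survives. The sum of $\varphi(k_0-k)$ over all real $k$ with $Z(k)\in2\pi(\mathbb Z+\frac{M+1}2)$ therefore equals $(\varphi*Z')(k_0)/2\pi$.

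Keeping only the roots $k_j$ in this sum shows that $r(k)=L^{-1}\sum_j\varphi(k-k_j)$ obeys $2\pi r\le1+\theta'*r$. Its mass is $M/L$, and

$$
\frac L2\int k^2r=E^{\rm per}+\frac{\pi^2M}{2L^2}.
$$

Equation (S5) completes the proof of (S3).

### Neumann box

Put $\Theta(x,y)=\theta(x-y)+\theta(x+y)$. Impose Robin conditions with parameter $\alpha>0$ at both walls. By Corollary 2.2 of Ref. [14], every eigenvalue is $\frac12\sum k_j^2$, where $0<k_1<\dots<k_n$ and

$$
2\ell k_j+4\arctan(k_j/\alpha)+\sum_{i\ne j}\Theta(k_j,k_i)=2\pi I_j,\qquad I_j\ge j .
$$

In particular,

$$
2\ell k_j+\sum_{i\ne j}\Theta(k_j,k_i)\ge2\pi(j-1).
$$

Let $0=y_1<\dots<y_n$ be the nonnegative roots for $2n-1$ atoms on a ring of length $2\ell$. Since $\Theta(y_j,0)\le\theta(y_j)+\theta(2y_j)$, their Bethe equations give, for $j\ge2$,

$$
2\ell y_j+\sum_{i\ne j}\Theta(y_j,y_i)\le2\pi(j-1).
$$

Suppose that $z=\max_i(y_i-k_i)>0$, attained at $j$. Then $j\ge2$. For nonnegative arguments, $\Theta$ decreases in its second argument and increases under a common shift. Hence

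$$
\Theta(y_j,y_i)\ge\Theta(k_j+z,k_i+z)\ge\Theta(k_j,k_i).
$$

Together with $y_j>k_j$, this contradicts the two preceding inequalities. So $k_j\ge y_j$ for all $j$. Letting $\alpha\downarrow0$ gives (S4). ∎

## C. Lower bounds on the many-body energy

We use sliding localization [15]. For a configuration of atoms, let

$$
\rho_\ell(x)=\sum_j\chi_\ell(x-x_j),\qquad\tilde\rho_\ell=\Big(\rho_\ell-\frac1{2\ell}\Big)_+ .
$$

The quadratic form of $H_{\rm LL}$ is the integral, with weight $dx/\ell$, of the kinetic and contact energy inside $[x-\ell/2,x+\ell/2]$. With the outside atoms frozen, that energy is at least $E^{\rm Neu}(\ell\rho_\ell(x),\ell)$. Lemma 1 therefore gives, in every normalized state and for every $\ell$,

$$
\langle H_{\rm LL}\rangle\ge\Big\langle\int\epsilon(\tilde\rho_\ell)\,dx\Big\rangle-\frac{\pi^2N}{8\ell^2}.
\tag{S6}
$$

### Proof of Eq. (4)

Take $Q^2=2/\eta$ and put $u=(1-\eta)v+\eta\delta$, a probability measure. By (S1),

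$$
\hat v\le\frac{\hat v+\eta d}{1+k^2/Q^2}=\hat u\int\hat\chi_\ell^2\,d\nu_Q .
$$

Hence $\sum_{i,j}v(x_i-x_j)\le\int\langle\rho_\ell,u*\rho_\ell\rangle\,d\nu_Q$. Since $0\le\rho_\ell-\tilde\rho_\ell\le1/2\ell$,

$$
\langle\rho_\ell,u*\rho_\ell\rangle\le\langle\tilde\rho_\ell,u*\tilde\rho_\ell\rangle+\frac N\ell
=\|\tilde\rho_\ell\|^2-(1-\eta)D[\tilde\rho_\ell]+\frac N\ell .
$$

Average (S6) with the same measure $\nu_Q$. Writing $\mathbb E$ for the average over positions and $\ell$, we obtain

$$
\langle H_N\rangle\ge\mathbb E\,\mathcal F_{1-\eta}[\tilde\rho_\ell]-N\Big[\frac{\lambda Q}4+\frac{\pi^2Q^2}{16}\Big].
\tag{S7}
$$

Each $\tilde\rho_\ell$ is admissible, so Eq. (4) follows. ∎

### Upper bound on $b$

Now average with the measure $\nu$ of (S2). A box with $n$ atoms has $n(n-1)\le(n-\frac12)_+^2$, so

$$
\sum_{i<j}v(x_i-x_j)\le\frac12\int\|\tilde\rho_\ell\|^2\,d\nu .
\tag{S8}
$$

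Let $W(n)=\epsilon(n)-\frac\lambda2n^2+b_{\rm LL}n\ge0$. Equations (S6) and (S8) give

$$
\langle H_N\rangle+N\Big(b_{\rm LL}+\frac{\pi^2}8\Big)\ge\mathbb E\Big[\int W(\tilde\rho_\ell)+b_{\rm LL}\Big(N-\int\tilde\rho_\ell\Big)\Big]\ge0 .
\tag{S9}
$$

This proves the right inequality in (6). For $g=\infty$, $W(n)=b_{\rm LL}\,n\,(n/n_0-1)^2$ with $n_0=3\lambda/2\pi^2$. In that case (S9) bounds the mean-square deviation of the local density from $n_0$.

## D. Many-body trial states

We cut ring ground states with Robinson's window [16] and average over shifted tilings, as in Ref. [17].

### One group of atoms

For $0<w\le L_1$, let $h$ be even and equal to 1 for $|x|\le(L_1-w)/2$. Let it fall to zero as a quarter period of a cosine over a further distance $w$. Then

$$
\sum_{a\in\mathbb Z}h^2(x-aL_1)=1,\qquad\int h'^2=\frac{\pi^2}{4w},\qquad\int h^2(x)h^2(x-L_1)\,dx=\frac w8 .
$$

Consequently $\int h^4=L_1-w/4$.

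Multiply the periodically extended ground state of $M$ atoms on a ring of length $L_1$ by $\prod_jh(x_j)$. Folding all integrals back to one period shows that this state is normalized. Its density is $M\phi$, with $\phi=h^2/L_1$, and

$$
\langle H_{\rm LL}\rangle=E^{\rm per}(M,L_1)+\frac{\pi^2M}{8wL_1}-\frac{w}{4L_1}C_M .
\tag{S10}
$$

Here $C_M\ge0$ is the contact energy on the ring. The kinetic cross term drops out because $\sum_a(hh')(x-aL_1)=0$.

### Joining the groups

Set $L=\sqrt\eta$ and $w=tL$. For $y\in[0,L]$, center a group at each point $y+aL$, with

$$
M_a=\lfloor L(\chi_L*\rho)(y+aL)\rfloor,\qquad n_a=M_a/L .
$$

The product state has at most $N$ atoms, so its energy is at least $E_N$. We make one of two choices for $L_1$.

*Disjoint groups, $L_1=L-w$.* Since $\epsilon(n)/n^3$ decreases, Lemma 1 gives

$$
E^{\rm per}(M_a,L_1)\le(1-t)^{-2}L\epsilon(n_a)\le(1+6t)L\epsilon(n_a).
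$$

The second term in (S10) is at most $\pi^2M_a/4wL$.

*Overlapping groups, $L_1=L$ and $g<\infty$.* The contact energy between different groups is

$$
\frac{gw}8\sum_an_an_{a+1}\le\frac w4\sum_a\frac g2n_a^2 .
$$

It is almost canceled by the last term of (S10). Indeed, the variational principle gives $C_M\ge E^{\rm per}_{2g}-E^{\rm per}_g$, where the subscript is the coupling. By Eqs. (2) and (S3),

$$
\frac g2n_a^2-\frac{C_{M_a}}L\le K(2gn_a)^{3/2}+\frac{\pi^2n_a}{2L^2}.
$$

Each group therefore contributes at most $L\epsilon(n_a)+tLK(gn_a)^{3/2}+\pi^2M_a/4wL$.

Now average over $y$. The functions $\epsilon(n)$ and $n^{3/2}$ are increasing and convex, so Jensen's inequality gives, for the better choice of $L_1$,

$$
\overline{\langle H_{\rm LL}\rangle}\le\int\epsilon(\rho)+tS[\rho]+\frac{\pi^2N}{4t\eta}.
\tag{S11}
$$

### Dipolar energy

Let $\bar\rho$ be the density averaged over $y$, and let $\rho^*=\phi*\chi_L*\rho$. Then $0\le\rho^*-\bar\rho\le1/L$. Since $\hat v\ge0$, Jensen's inequality gives

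$$
2\,\overline{\Big\langle\sum_{i<j}v(x_i-x_j)\Big\rangle}\ge\langle\bar\rho,v*\bar\rho\rangle-Nv_0\ge\langle\rho^*,v*\rho^*\rangle-\frac{2N}L-Nv_0 .
$$

The kernel $\phi$ is even, decreases in $|x|$, and is supported in $|x|\le3L/4$. Thus $\phi*\chi_L$ has variance at most $3L^2/16+L^2/12<L^2/2$. This implies $|\hat\phi\hat\chi_L|^2\ge1-k^2L^2/2$. By (S1),

$$
\langle\rho^*,v*\rho^*\rangle\ge\langle\rho,v*\rho\rangle-\eta D[\rho].
$$

Combining this with (S11) proves Eq. (5), and so Theorem 1. ∎

To finish Theorem 2, take $\rho=n\mathbf 1_{[0,N/n]}$. Then $D[\rho]\le n^2\int|x|v$ is bounded in $N$. Divide Eq. (5) by $N$, and let $N\to\infty$, then $\eta\to\infty$, then $t\to0$. This gives $b\ge\lambda n/2-\epsilon(n)/n-\lambda v_0/2$ for every $n$. ∎

## E. The droplet-soliton transition

### The limiting variational problem

**Lemma 2.** *Up to translation, $p_\tau$ is the unique minimizer of $\mathcal G_\tau$. Every minimizing sequence converges to it in $L^1$ after translations.*

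*Proof.* We use concentration-compactness [18]. Since $|\hat p|\le1$, for every $z>0$ we have

$$
\|p\|^2\le\frac z\pi+\frac{\|p'\|^2}{z^2},\qquad\int p^{3/2}\le\|p\| .
$$

So the infimum $G$ is finite, and minimizing sequences are bounded in $H^1$. A very wide profile shows that $G<0$.

If $p$ has mass $m\in(0,1)$, then $p(mx)$ has mass one and energy strictly below $\mathcal G_\tau[p]/m$. Hence

$$
\mathcal G_\tau[p]>mG .
\tag{S12}
$$

Because $G<0$, a minimizing sequence $p_n$ has $\|p_n\|_\infty$ bounded away from zero. After translations, a subsequence converges weakly in $H^1$, and locally uniformly, to some $p$ of mass $m>0$. The Brezis-Lieb lemma [18] gives

$$
\mathcal G_\tau[p_n]=\mathcal G_\tau[p]+\mathcal G_\tau[\,|p_n-p|\,]+o(1),\qquad\|p_n-p\|_1\le1-m+o(1).
$$

Thus $G\ge\mathcal G_\tau[p]+(1-m)G$. By (S12), $m=1$. So $p$ is a minimizer and $p_n\to p$ in $L^1$. Equation (S12) also shows that $\{p>0\}$ is a single interval.

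On that interval, $-p''+\tau p-\frac32\sqrt p=\mu$. Hence

$$
\frac12p'^2-\frac\tau2p^2+p^{3/2}+\mu p
$$

is constant. Multiplying the equation by $p$, and using stationarity under $p\mapsto p(x/s)/s$, gives the two identities

$$
\int\Big(p'^2+\tau p^2-\frac32p^{3/2}\Big)=\mu,\qquad\int\Big(-\frac32p'^2-\frac\tau2p^2+\frac12p^{3/2}\Big)=0 .
$$

Their sum shows that the constant is zero and that $\mu=G-\|p'\|^2<0$. For $u=\sqrt p$ we obtain

$$
2u'^2=\frac\tau2u^2-u-\mu,\qquad4u''=\tau u-1 .
$$

The first equation shows that $u$ reaches zero with nonzero slope, so the interval is bounded. Center it as $(-X,X)$. The second equation is linear and gives Eq. (8). For $\tau<0$, the function $u-1/\tau$ is a positive solution of a harmonic oscillator equation, which forces $\sqrt{|\tau|}\,X<\pi$. Finally, $u$ increases pointwise with $X$, so the mass determines $X$. ∎

At $\tau=0$ one finds $\int p_0=X^5/60$, $\frac12\int p_0'^2=X^7/3360$ and $\int p_0^{3/2}=X^7/560$. Therefore

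$$
G(0)=-\frac5{56}\,60^{2/5}.
$$

The product $UG(0)$ is the right side of Eq. (9).

### Convergence of the functional

Write $\rho(x)=(N/R)\,p(x/R)$ and $\Lambda=\frac15\ln N$. Then $U=gN^2\Lambda/R^3$. Equation (2) implies that for every $\delta>0$,

$$
\Big|\epsilon_c(n)-\frac2{3\pi}(gn)^{3/2}\Big|\le\delta n^{3/2}+C_\delta n .
$$

Since $N/U\to0$, we get, uniformly in $p$,

$$
\frac{\mathcal F_s[\rho]}U=\frac{sf}2\int a\,|\hat p|^2\frac{dk}{2\pi}+\frac{\tau_N}2\|p\|^2-\int p^{3/2}+o(1)\Big(1+\int p^{3/2}\Big),
\tag{S13}
$$

where $a(k)=R^2d(k/R)/\Lambda$.

Put $\kappa=\ln N$. Since $\ln R=\Lambda+O(\ln\ln N)$, we have $a(k)/k^2\to1$ for each fixed $k\neq0$, and also at $k=\kappa$. The monotonicity of $d$ and $d/k^2$ gives

$$
(1-o(1))\min(k^2,\kappa^2)\le a(k)\le C(1+k^2).
\tag{S14}
$$

Let $s\to1$ as $N\to\infty$. For $p=p_\tau$, dominated convergence gives $\mathcal F_s[\rho]/U\to G(\tau)$.

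For the converse, take any admissible $\rho$ with $\mathcal F_s[\rho]\le0$. Put $B=\int\min(k^2,\kappa^2)|\hat p|^2dk/2\pi$. For $z\le\kappa$ we have $\|p\|^2\le z/\pi+B/z^2$, and also $\int p^{3/2}\le1+\|p\|^2$. Choosing a large fixed $z$ in (S13) bounds $B$, $\|p\|$ and $\int a|\hat p|^2$. In the original variables,

$$
D[\rho]+\int\rho^{3/2}\le CU .
\tag{S15}
$$

Let $\bar p$ be the convolution of $p$ with $\frac\kappa2e^{-\kappa|x|}$. It is nonnegative and has the same mass. In Fourier space one checks that

$$
\|\bar p'\|^2\le B,\qquad\|p-\bar p\|^2\le B/\kappa^2 .
$$

Moreover, $|\int p^{3/2}-\int\bar p^{3/2}|\le3\|p-\bar p\|$ by the Cauchy-Schwarz inequality. Hence, uniformly over these densities,

$$
\mathcal F_s[\rho]/U\ge\mathcal G_\tau[\bar p]-o(1).
\tag{S16}
$$

This proves that $\mathcal E_N(s)/U\to G(\tau)$ whenever $s\to1$.

### Proof of Theorem 3

Put $\zeta=N/U\to0$. By (S15), $\mathcal E_N(1-\eta)\ge\mathcal E_N(1)-C\eta U$ for $\eta\to0$. Equation (4) with $\eta=\zeta^{1/2}$ gives

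$$
E_N\ge\mathcal E_N(1)-CU\zeta^{1/2}.
$$

Next apply Eq. (5) to near-minimizers of $\mathcal F_1$, with $\eta=t=\zeta^{1/3}$. By (S15),

$$
E_N\le\mathcal E_N(1)+CU\zeta^{1/3}.
$$

Since $U\zeta^{1/3}=N^{1/3}U^{2/3}=O(N^{19/15})$, part (i) follows.

For part (ii), use (S7) with $\eta=\zeta^{1/2}$. The random variable $[\mathcal F_{1-\eta}[\tilde\rho_\ell]-\mathcal E_N(1-\eta)]/U$ is nonnegative and has mean $o(1)$. It therefore tends to zero in probability. Form $\bar p$ from $\tilde\rho_\ell$ as above. By (S16) and Lemma 2, its $L^1$ distance from the translates of $p_\tau$ tends to zero in probability.

The same construction applied to $\rho_\ell$ gives a probability density that dominates $\bar p$. The two differ in $L^1$ by $1-\int\bar p\to0$. This probability density is the rescaled empirical distribution of the atoms, smoothed over the lengths $\ell/R$ and $1/\kappa$. Both lengths tend to zero in probability. Since $p_\tau$ is bounded, the distribution functions converge uniformly after translation. ∎

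### Fixed net attraction

Let $f>1$ be fixed, and put $\mathcal H[\rho]=\frac g2\|\rho\|^2-\frac\lambda2\langle\rho,v*\rho\rangle$. Its infimum over admissible densities is $-c_fN^2$ with $c_f\le\lambda v_0/2$. Wide profiles show that $c_f>0$.

We have $\mathcal F_s=\mathcal H+\frac12(s-1)\lambda D-\int\epsilon_c(\rho)$. For $|s-1|\le1/2f$, both $\mathcal H$ and $\mathcal F_s$ are at least

$$
\frac g4\|\rho\|^2-\frac{\lambda v_0}2N^2-Kg^{3/2}N^{1/2}\|\rho\| .
$$

Their near-minimizers thus obey $\|\rho\|\le CN$, which gives $D[\rho]\le CN^2$ and $\int\rho^{3/2}\le CN^{3/2}$. Theorem 1 with $\eta=N^{-1/2}$ and $t=\frac12$ yields $E_N=-c_fN^2+O(N^{3/2})$. ∎
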